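\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
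\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[A global monodromy theorem in families]{A global monodromy theorem for $p$-adic differential equations in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a family of solvable $p$-adic differential equations on an annulus, parametrized by a rigid affinoid space or a space proper over one, becomes fiberwise regular on a single finite \'etale cover lifted from characteristic $p$. This globalizes Kedlaya's relative local monodromy theorem. We also show that some finiteness condition on the base is necessary: over a general adic space, even the local statement is false.
\end{abstract}

\maketitle

Fix a nonarchimedean field $K$ of characteristic $0$ whose residue field $\kappa_K$ has characteristic $p$. The $p$-adic local monodromy theorem \cite{andre, kedlaya-locmono, mebkhout}, in the form given in \cite[Chapter~22]{book}, concerns a connection on the annulus $\epsilon<|t|<1$ which is solvable at the outer boundary. It says that the connection becomes regular on an \emph{eligible} cover, that is, one lifted from a finite \'etale algebra over $\kappa_K((t))$. Kedlaya \cite{families} considers families $\calE$ of solvable connections over an adic space $X$. His main theorem \cite[Theorem~2.5.5]{families} asserts that each point of $X$ has a neighborhood on which $\calE$ admits a ``quasiconstant model''. In particular, one eligible cover should make all fibers over that neighborhood regular.

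Our main result (Theorem~\ref{T:global}) produces such a cover without shrinking the base. Let $B$ be an affinoid algebra in the sense of Tate, and let $X$ be $\Spa(B,B^\circ)$ or any rigid space proper over it. For every family $\calE$ over $X$ we find one equation
\[
\Phi(w)^p=w, \qquad \Phi\in B^\circ[t^{-1}][w] \text{ monic},
\]
whose splitting cover is eligible and makes every fiber of $\calE$ regular. If the fibers are quasi-unipotent, for instance if they have Frobenius structures, then the cover can be chosen to make all of them unipotent. The field $K$ is arbitrary, $X$ may be singular, and no connection along $X$ is needed.

Our second result (Theorem~\ref{T:counter}) is that the finite type condition on the base cannot be dropped. We construct a family of rank $2$ over a sousperfectoid affinoid space, and a point near which no eligible cover regularizes the family. Thus \cite[Theorem~2.5.5]{families} is false in its stated generality. The difficulty lies at points of height greater than $1$, and it affects the argument of \cite{families} for rigid spaces too (Remark~\ref{R:gap}). We therefore make no use of that theorem; the local existence of regularizing covers on every rigid space follows from ours.

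Two further results come out of the argument. Over a connected base without boundary, a cover which is constant along the base suffices (Theorem~\ref{T:constant}); for open polyannuli this was shown in \cite[Theorem~3.3.4]{families} assuming partial Frobenius structures. We also prove \cite[Conjecture~2.3.3]{families} on exponents in families (Theorem~\ref{T:exponents}); the case of a rigid base is due to Wang \cite{wang}.

The closest recent work concerns connections that are integrable in all directions and carry a Frobenius structure. For these, over a smooth base and a discretely valued field, Du \cite{du} obtains a logarithmic extension after an alteration. He deduces the local monodromy theorem for de Rham local systems, proved for curves by Diao--Moon--Yao \cite{dmy}. Du's conclusion is stronger than fiberwise unipotence, but his alteration need not be finite \'etale, and his hypotheses exclude the general families treated here. For arithmetic families of Galois representations, a uniform monodromy theorem is due to Berger--Colmez \cite{berger-colmez}.

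We leave two matters open. We do not know whether Theorem~\ref{T:global} holds for every quasicompact rigid space. We also construct covers only, not quasiconstant models; Example~\ref{E:airy} shows that a global model cannot in general come from a representation of the Galois group of a cover.

\section{Connections over a field}

This section fixes notation and records what we need from \cite{book}.

\subsection{Radii of convergence}

\begin{defn}
Normalize $|p|=p^{-1}$ and put $\omega=p^{-1/(p-1)}$. Write $\frako_K$ for the valuation ring of $K$, $A_K[I]$ for the annulus $|t|\in I$, $\DD^m$ for the closed unit polydisc, and $K_\rho$ for the completion of $K(t)$ for the $\rho$-Gauss norm. The letters $C,C'$ denote algebraically closed nonarchimedean fields over $K$. A bar on an element denotes reduction to the residue field. We abbreviate ``topologically of finite type'' to \emph{tft}. The variables $r$ and $\rho$ are always related by $\rho=e^{-r}$.
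\end{defn}

\begin{defn}\label{D:radius}
Let $\calE$ be a connection of rank $n>0$ on $A_K[I]$, and let $D$ be the action of $d/dt$. Put
\[
F(\calE,r)=-\log\IR(\calE,\rho)=\log\left(\rho\,|D|_{\spe,\calE\otimes K_\rho}/\omega\right)\geq 0,
\]
where $\IR$ is the intrinsic generic radius of convergence. We use the following facts.
\begin{enumerate}
\item[(a)] $F$ is unchanged by extension of $K$. On an extension of two connections, it is the maximum of its values on the two \cite[\S9.4]{book}.
\item[(b)] Let $t_0$ be a generic point of radius $\rho$. Within the \emph{generic disc} $|t-t_0|<\rho$, the largest open disc about $t_0$ on which $\calE$ is trivial has radius $\rho\IR(\calE,\rho)$. All the subsidiary radii are likewise determined by the restriction of $\calE$ to the generic disc \cite[Theorem~11.9.2]{book}.
\item[(c)] $F(\calE,r)$ is continuous, convex, and piecewise affine in $r$, with slopes in $\frac1{n!}\ZZ$ \cite[Theorem~11.3.2]{book}.
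\item[(d)] A connection on the affine line has $\IR(\calE,\rho)=1$ if and only if it is trivial on $|t|<\rho$. This is Dwork's transfer theorem \cite[Theorem~9.6.1]{book}, together with (b) and (c).
\end{enumerate}
By (b), $\IR$ is also unaffected by the change of coordinate $z=t^{-1}$.
\end{defn}

\begin{defn}
A connection $\calE$ on $A_K(\epsilon,1)$ is \emph{solvable} if $F(\calE,r)\to0$ as $r\to0^+$. Let $\calC_K$ be the category of germs of solvable connections as $\epsilon\to1^-$. For $\calE\in\calC_K$, convexity gives $F(\calE,r)=b(\calE)r$ for small $r$, where
\begin{equation}\label{eq:slope}
b(\calE)=\inf_r F(\calE,r)/r=\lim_{r\to0^+}F(\calE,r)/r\in\tfrac1{n!}\ZZ_{\geq0}.
\end{equation}
We call $\calE$ \emph{regular} if $b(\calE)=0$, and \emph{unipotent} if it is a successive extension of trivial objects.
\end{defn}

\subsection{Eligible covers}

\begin{defn}\label{D:eligible}
Let $\calR_K^{\inte}$ be the ring of series $\sum_{i\in\ZZ}x_it^i$ with $x_i\in\frako_K$ that converge on some $A_K(\epsilon,1)$. It is a henselian local ring with residue field $\kappa_K((t))$ \cite[Lemma~22.1.2]{book}, \cite[Lemma~1.4.4]{families}. A finite \'etale cover of $A_K(\epsilon,1)$ is \emph{eligible} if its germ at the outer boundary comes from a finite \'etale $\calR_K^{\inte}$-algebra. Such algebras correspond to finite \'etale $\kappa_K((t))$-algebras.

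Let $L$ be a separable extension of $\kappa_C((t))$ of degree $d$. For a suitable uniformizer $u$ we have $t=\overline g(u)$ with $g\in u^d(1+u\frako_C[[u]])$. The eligible cover attached to $L$ is then the germ of
\[
g\colon A_C(\epsilon^{1/d},1)\to A_C(\epsilon,1).
\]
By Hensel's lemma, truncating $\overline g$ in high degree does not change $L$. So we may take $g$ to be a polynomial
\[
g_a(u)=u^d(1+a_1u+\dots+a_eu^e),\qquad a\in\frako_C^e.
\]
Conversely, each $\overline a$ for which $\overline g_a$ has nonzero derivative defines a separable extension $L_{\overline a}$. Over a general $K$, the germ of an eligible cover becomes a disjoint union of annuli after a finite extension of $K$.
\end{defn}

\begin{lemma}\label{L:pullback}
For $g\in u^d(1+u\frako_K[[u]])$ we have $F(g^*\calE,r)\leq F(\calE,dr)$. In particular, $g^*$ preserves solvability and regularity.
\end{lemma}
\begin{proof}
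If $u_0$ is a generic point of radius $\rho$, then $g(u_0)$ is a generic point of radius $\rho^d$, because $|g(u_0)-u_0^d|<\rho^d$. On the generic disc we have $|g(u)-g(u_0)|\leq\rho^{d-1}|u-u_0|$. Now pull back horizontal sections and apply Definition~\ref{D:radius}(b).
\end{proof}

\begin{theorem}\label{T:mono}
Every $\calE\in\calC_C$ becomes regular after pullback along some finite separable extension of $\kappa_C((t))$.
\end{theorem}
\begin{proof}
See \cite[Theorem~22.1.4]{book}.
\end{proof}

If some such pullback is unipotent, we call $\calE$ \emph{quasi-unipotent}.

\subsection{Exponents}

\begin{defn}\label{D:exponent}
Let $I$ be open, and suppose that $F(\calE,r)=0$ for all $\rho\in I$. Put $T_s=t^sD^s/s!$. After extension of scalars, a $p$-power root of unity $\zeta$ acts on $\calE$ over $t\mapsto\zeta t$ by $\zeta^*=\sum_s(\zeta-1)^sT_s$, compatibly with duals.

Let $J\subset I$ be a closed interval of positive length, and fix a basis of $\calE$ on $A_K[J]$. A tuple $\ba\in\ZZ_p^n$ is an \emph{exponent} on $J$ if for each $m$ there are sections $v_1,\dots,v_n$ with $\zeta^*v_i=\zeta^{\ba_i}v_i$ for $\zeta\in\mu_{p^m}$, whose matrix $S_m$ satisfies $|S_m|_\rho\leq p^{O(m)}$ and $|\det S_m|_\rho\geq1$ for $\rho\in J$ \cite[Definition~13.5.2]{book}.

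For $a\in\ZZ_p$, let $\|a\|_m$ be the least archimedean absolute value of an integer congruent to $a$ modulo $p^m$. Define a pseudometric on $\ZZ_p^n$ by
\[
d_m(\ba,\bb)=\min_{\sigma\in S_n}\max_i\|\ba_i-\bb_{\sigma(i)}\|_m.
\]
Two tuples are \emph{weakly equivalent} if $d_m(\ba,\bb)=O(m)$. They are \emph{equivalent} if they agree up to permutation and integer shifts.
\end{defn}

\begin{theorem}[Christol--Mebkhout]\label{T:CM}
Exponents on $J$ exist, and any two are weakly equivalent. A tuple weakly equivalent to one with $p$-adic non-Liouville differences is equivalent to it. The connection $\calE$ is unipotent if and only if $0$ is an exponent on every $J$.
\end{theorem}
\begin{proof}
See \cite[Proposition~13.4.5 and Theorems~13.5.5, 13.5.6, 13.6.1]{book}.
\end{proof}

\section{Families of connections}\label{sec:families}

The proof of the global theorem has three steps. First, regularity of a fiber is controlled by the reduction of its parameter. Consequently the extensions in Theorem~\ref{T:mono} can be chosen constructibly over the reduction of the base. Finally, a perturbation argument gives one finite \'etale cover dominating all of them.

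\begin{hypothesis}
In \S\ref{sec:families}, $X$ is an adic space over $K$, and $\calE$ is a vector bundle of rank $n$ on $X\times_KA_K[I]$ with an $\calO_X$-linear connection. We identify the maximal Hausdorff quotient $\overline X$ of an affinoid $X$ with the set of height-$1$ points. The fiber $\calE_x$ is a connection over the completed residue field $\calH(x)$, and we put $F(x,r)=F(\calE_x,r)$. A \emph{geometric point} of $X$ is a point with values in some $(C,\frako_C)$.

As in \cite{families}, we write $\calE\in\calC_X$ if $I=(\epsilon,1)$ and all fibers are solvable. We may increase $\epsilon$ at will, and it need only exist locally on $X$.
\end{hypothesis}

\subsection{Variation of the radius}

\begin{defn}\label{D:generators}
Let $X$ be affinoid, and let $J\subset I$ be a closed interval with endpoints in $p^\QQ$. For a function $h=\sum h_it^i$ on $X\times_KA_K[J]$, put $|h|_{x,\rho}=\max_i|h_i(x)|\rho^i$. This is continuous in $x\in\overline X$. It attains its maximum on any \emph{boundary} of $X$, meaning a subset of $\overline X$ on which every element of $\calO(X)$ attains its maximum.

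The module $M=\Gamma(X\times_KA_K[J],\calE)$ is finite projective. Fix finitely many $e_i\in M$ and $e_i^\vee\in M^\vee$ with $v=\sum_ie_i^\vee(v)e_i$ for all $v$. For $v\in M$ and $\lambda\in M^\vee$, put
\[
|v|_{x,\rho}=\max_i|e_i^\vee(v)|_{x,\rho},\qquad|\lambda|_{x,\rho}=\max_i|\lambda(e_i)|_{x,\rho}.
\]
\end{defn}

\begin{lemma}\label{L:approx}
Put $N_s(x,r)=\max\{|T_ke_i|_{x,\rho}\colon k\leq s,\ \text{all } i\}$ and $F_s=\frac1s\log(|s!|\,\omega^{-s}N_s)$. Then $F=\inf_sF_s=\lim_sF_s$ pointwise.
\end{lemma}
\begin{proof}
Take operator norms on $\calE_x\otimes\calH(x)_\rho$. The operators $t^k(d/dt)^k/k!$ have norm at most $1$ on $\calH(x)_\rho$, so the Leibniz rule gives $\|T_s\|\leq N_s$. Since $|D|_{\spe}^s\leq\|D^s\|=|s!|\rho^{-s}\|T_s\|$, we get $F\leq F_s$. In the other direction, $N_s\leq N_0\max_{k\leq s}\|T_k\|$. As $|s!|^{1/s}\to\omega$ and $\|T_s\|^{1/s}\to e^F\geq1$, we get $\limsup F_s\leq F$.
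\end{proof}

The next statement also follows from \cite[\S\S2.1, 2.4]{families}.

\begin{cor}\label{C:max}
Let $X$ be affinoid.
\begin{enumerate}
\item[(a)] If $\calE\in\calC_X$, the set of $x\in\overline X$ with $\calE_x$ regular is open.
\item[(b)] If $S$ is a finite boundary of $X$, then $F(x,r)\leq\max_{y\in S}F(y,r)$ for all $x$. In particular, if the fibers over $S$ are regular, then $F(x,r)=0$ for all small $r$, uniformly in $x$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma~\ref{L:approx} and \eqref{eq:slope}, $b(\calE_x)$ is an infimum of continuous functions of $x$. The regular locus is defined by $b(\calE_x)<1/n!$, which proves (a). The inequality in (b) holds for each $F_s$ and passes to the limit.
\end{proof}

\begin{lemma}\label{L:disc}
Let $\calE\in\calC_{\DD^1}$, and let $T$ be the coordinate on $\DD^1$. If $\calE_0$ is regular, then so is $\calE_x$ for every height-$1$ point $x$ with $|T(x)|<1$.
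\end{lemma}
\begin{proof}
For $\sigma>0$, let $\xi_\sigma$ be the Gauss point of radius $e^{-\sigma}$. Each $F_s(\xi_\sigma,r)$ is convex in $\sigma$. Letting $s\to\infty$ and then using \eqref{eq:slope}, we see that $\sigma\mapsto b(\calE_{\xi_\sigma})$ is convex, hence continuous, on $(0,\infty)$. It takes values in $\frac1{n!}\ZZ$, so it is constant. The points $\xi_\sigma$ tend to $0$ as $\sigma\to\infty$, so the constant is $0$ by Corollary~\ref{C:max}(a). Now apply Corollary~\ref{C:max}(b) to closed discs of radius less than $1$.
\end{proof}

\subsection{Variation of exponents}

This subsection is needed only for the unipotent form of the main theorem. For tft bases the next result is due to Wang \cite{wang}.

\begin{theorem}\label{T:exponents}
Let $X$ be a connected affinoid space with a finite boundary $S$. Suppose that $I$ is open and $F$ vanishes identically. Then for any closed $J\subset I$ of positive length, the exponents on $J$ of all the fibers of $\calE$ are weakly equivalent to one another.
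\end{theorem}
\begin{proof}
Shrink $J$ to $[\alpha,\beta]$ with $\alpha<\beta$ in $p^\QQ$, and put $\gamma=\sqrt{\alpha\beta}$ and $\theta=\sqrt{\alpha/\beta}<1$. Use the notation of Definition~\ref{D:generators}. Extend scalars from $\calO(X)$ to the closure of its image in $\prod_{y\in S}\calH(y)$. This does not change the fibers, and now $M$ is complete for the maximum of the finitely many seminorms $|\cdot|_{y,\alpha}$ and $|\cdot|_{y,\beta}$.

The Dwork--Robba theorem \cite{dwork-robba} says that $\|T_s\|=O(s^{n-1})$ at any Gauss point where $\IR=1$. So the same bound holds on $M$. For $a\in\ZZ/p^m\ZZ$, the projector
\[
\Pi_a=p^{-m}\sum_{\zeta\in\mu_{p^m}}\zeta^{-a}\zeta^*
\]
has the form $\sum_sc_sT_s$ with $c_s\in\ZZ$ and $|c_s|\leq p^{m-s/p^m}$. It therefore acts on $M$, and likewise on $M^\vee$, with norm at most $p^{O(m)}$. These projectors sum to the identity.

Let $v_i$ and $\lambda_j$, for $1\leq i,j\leq n$, be sections of $\calE_x$ and $\calE_x^\vee$ over $J$ of norm at most $p^{cm}$. Suppose that $\zeta\in\mu_{p^m}$ acts on them by $\zeta^{\ba_i}$ and $\zeta^{-\bb_j}$. Then $\lambda_j(v_i)$ involves only monomials $t^k$ with $k\equiv\ba_i-\bb_j\pmod{p^m}$, so its norm at $\gamma$ is at most $p^{2cm}\theta^{\|\ba_i-\bb_j\|_m}$. Norm the top exterior powers using the $n$-fold wedge products $e_H$ and $e_H^\vee$ of the $e_i$ and the $e_i^\vee$. Expanding $\det(\lambda_j(v_i))$ gives
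\begin{equation}\label{eq:wedge}
|v_1\wedge\dots\wedge v_n|_{x,\gamma}\,|\lambda_1\wedge\dots\wedge\lambda_n|_{x,\gamma}\leq c'p^{2ncm}\theta^{d_m(\ba,\bb)},
\end{equation}
where $c'$ is a bound for the functions $e_H^\vee(e_{H'})$.

For $\ba,\bb\in(\ZZ/p^m\ZZ)^n$, put
\[
\phi_\ba(x)=\max_{i_1,\dots,i_n}|\Pi_{\ba_1}e_{i_1}\wedge\dots\wedge\Pi_{\ba_n}e_{i_n}|_{x,\gamma},
\]
and define $\psi_\bb(x)$ in the same way from the $\Pi_{-\bb_j}e_i^\vee$. Since $\sum_He_H^\vee(e_H)=1$, every $x$ admits $\ba$ and $\bb$ with $\phi_\ba(x)\geq1$ and $\psi_\bb(x)\geq1$. So the open sets $U_\ba=\{\phi_\ba>1/2\}$ cover $\overline X$. By \eqref{eq:wedge} and the triangle inequality, $d_m(\ba,\ba')=O(m)$ whenever $U_\ba$ meets $U_{\ba'}$, with a uniform constant.

Every nonempty $U_\ba$ meets $S$, and $\overline X$ is connected. Hence any two nonempty $U_\ba$ are joined by a chain of at most $2\#S$ such sets, and their indices are at distance $O(m)$.

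Finally, take an exponent of $\calE_x$. Apply \eqref{eq:wedge} to the sections that define it and to $\bb$ with $\psi_\bb(x)\geq1$. This shows that the exponent is at distance $O(m)$ from $\bb$, and hence from every $\ba$ with $x\in U_\ba$.
\end{proof}

Together with Theorem~\ref{T:CM}, this proves \cite[Conjecture~2.3.3]{families}: an exponent of one fiber with non-Liouville differences is an exponent of every fiber.

\subsection{Reduction of parameters}

\begin{hypothesis}
For the rest of \S\ref{sec:families}, $X$ is locally tft and $\calE\in\calC_X$. The word \emph{good} means either ``regular'' throughout or ``unipotent'' throughout.
\end{hypothesis}

\begin{remark}\label{R:good}
Goodness is unaffected by extension of the base field, and is preserved by the pullbacks $g^*$ of Lemma~\ref{L:pullback}. An extension of two objects is good if and only if both are good.

Corollary~\ref{C:max}(a) and Lemma~\ref{L:disc} hold with ``good'' in place of ``regular''. Indeed, a tft affinoid has a finite boundary. So if all fibers over a connected tft affinoid are regular and one is unipotent, then all are unipotent by Corollary~\ref{C:max}(b) and Theorems~\ref{T:exponents} and~\ref{T:CM}. Apply this to small connected affinoid neighborhoods in $\overline X$, and to closed discs of radius less than $1$.
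\end{remark}

\begin{prop}\label{P:reduction}
Let $X\to\DD^m$ be finite, with $X$ of pure dimension $m$. Call $y\in\frako_C^m$ good if $\calE_x$ is good for every $x\in X(C)$ above $y$.
\begin{enumerate}
\item[(a)] Whether $y$ is good depends only on $\overline y\in\kappa_C^m$.
\item[(b)] If $y$ is good, then $\overline y$ lies over a constructible set $\Sigma\subseteq\Spec\kappa_K[T_1,\dots,T_m]$ with the following property: for any $C'$, every $y'\in\frako_{C'}^m$ whose reduction lies over $\Sigma$ is good.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), we may take $K=C$. Let $y$ be good, and let $y'\neq y$ have the same reduction. Write $y'=y+\tau v$ with $|\tau|<1$ and $\max_i|v_i|=1$. The map $T\mapsto y+Tv$ embeds $\DD^1$ in $\DD^m$ as the zero locus of $m-1$ functions. Let $Z$ be its reduced preimage in $X$. Each irreducible component of $Z$ has dimension at least $1$ and is finite over $\DD^1$, so it dominates $\DD^1$. Thus $\calO(Z)$ is torsion-free, hence free, over the principal ideal domain $C\langle T\rangle$.

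The pushforward $\calG$ of $\calE|_Z$ is therefore a vector bundle with relative connection on $\DD^1\times_CA_C(\epsilon,1)$. At a geometric point of $\DD^1$, a composition series of the artinian fiber of $\calO(Z)$ gives a filtration on the fiber of $\calG$. Its graded pieces are the $\calE_x$ for $x$ above that point, each occurring at least once. So $\calG\in\calC_{\DD^1}$, and its good fibers are those at good points. By Lemma~\ref{L:disc} and Remark~\ref{R:good}, $y'$ is good.

For (b), the points of $\overline X$ whose fibers are not good form a compact set. Its image is closed and avoids the point under $y$. Hence $y$ lies in a rational subspace $U\subseteq\DD^m$ all of whose geometric points are good. Choose a tft $\frako_K$-subalgebra $B_0\subset\calO(U)$ containing the $T_i$ with $B_0[1/p]=\calO(U)$. Let $\Sigma$ be the image of $\Spec(B_0\otimes\kappa_K)$. It is constructible by Chevalley's theorem, and $\overline y$ lies over it.

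If $\overline y'$ lies over $\Sigma$, it lifts to a $\kappa_{C'}$-point of $B_0$. Since $B_0\widehat\otimes\frako_{C'}$ is flat and tft over $\frako_{C'}$, that point lifts to an $\frako_{C'}$-point \cite[\S8.3, Proposition~8]{bosch}. We obtain a good point congruent to $y'$, and (a) applies.
\end{proof}

\subsection{Equations for the fiberwise extensions}

From now on in \S\ref{sec:families}, assume that each geometric fiber of $\calE$ becomes good over some finite separable extension of $\kappa_C((t))$. When ``good'' means ``regular'', this holds by Theorem~\ref{T:mono}. Let $v_t$ be the valuation on an algebraic closure of $\kappa_C((t))$ with $v_t(t)=1$.

\begin{defn}\label{D:control}
Let $B$ be a tft affinoid algebra, put $\widetilde B=B^\circ/B^{\circ\circ}$, and fix a map $X\to\Spa(B,B^\circ)$. A geometric point $x\in X(C)$ specializes $P\in\widetilde B[t][w]$ to $P_x\in\kappa_C[t][w]$. For $P$ monic in $w$ and $\nu\geq0$, we say that $(P,\nu)$ \emph{controls} $\calE$ at $x$ if $P_x$ has a root $\alpha$ such that:
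\begin{enumerate}
\item[(a)] $\alpha$ is separable over $\kappa_C((t))$, and $v_t(\alpha-\alpha')\leq\nu$ for each conjugate $\alpha'\neq\alpha$;
\item[(b)] $\calE_x$ becomes good over $\kappa_C((t))(\alpha)$.
\end{enumerate}
\end{defn}

\begin{remark}\label{R:control}
We do not require $P_x$ to be separable, so $P$ may be replaced by any monic multiple. In particular, finitely many pairs can be merged by multiplying the polynomials and taking the largest $\nu$.

Coefficients can also be descended along an integral ring map $R\to R'$. Namely, a monic $P'\in R'[t][w]$ divides the image of a monic $P\in R[t][w]$, because the class of $w$ in $R'[t][w]/(P')$ is integral over $R[t]$. This applies to $\widetilde B\to\widetilde B'$ for any surjection $B\to B'$ of tft affinoid algebras, as that map is integral \cite[\S6.3.5]{bgr}.
\end{remark}

\begin{prop}\label{P:control}
If $X=\Spa(B,B^\circ)$, then one pair $(P,\nu)$ controls $\calE$ at every geometric point.
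\end{prop}
\begin{proof}
By Remark~\ref{R:control}, we may treat the irreducible components separately and assume that $B$ is a domain. Choose a Noether normalization $X\to\DD^m$, and put $R=\kappa_K[T_1,\dots,T_m]$. The constructible topology on $\Spec R$ is compact. So it suffices to find, for each $\frakp\in\Spec R$, a constructible set containing $\frakp$ and a pair that controls $\calE$ at all geometric points reducing into that set.

Choose $C$ whose residue field is an algebraic closure of the residue field of $\frakp$; the completed algebraic closure of a Gauss extension of $K$ will do. Lift the tautological point of $\kappa_C^m$ to $y\in\frako_C^m$. Only finitely many points of $X(C)$ lie above $y$. So there are $d$, $e$, and $a\in\frako_C^e$ such that $L_{\overline a}$ makes all of their fibers good.

Now let the coefficients of $g_a$ vary over $\DD^e$. By Lemma~\ref{L:pullback}, the pullback of $\calE$ along this universal polynomial is an object of $\calC_{X\times\DD^e}$. The point $(y,a)$ is good for this object and the finite map $X\times\DD^e\to\DD^{m+e}$. Let $\Sigma$ be the constructible set given by Proposition~\ref{P:reduction}(b).

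Let $R'\subset\kappa_C$ be the $\kappa_K$-algebra generated by the coordinates of $\overline y$ and $\overline a$. Each $\overline a_i$ is algebraic over $R/\frakp$, so there is $h\in R\setminus\frakp$ such that every $h\overline a_i$ is integral over $R$. With $\overline a_0=1$, put
\[
P'(w)=w^{d+e}-\sum_{i=0}^e\overline a_i\,h^{d+i}\,t^{d+i-1}\,w^{e-i}\in R'[t][w].
\]
Its coefficients are integral over $R$, so it divides the image of a monic $P\in R[t][w]$. The generic point of $\Spec R'$ lies in $\Sigma$. Choose a dense open $V\subseteq\Spec R'$, contained in $\Sigma$, at each point of which $h$ and the derivative of $\overline g_a$ are nonzero. The image of $V$ in $\Spec R$ is constructible and contains $\frakp$. We claim that $(P,d+e+1)$ controls $\calE$ at each $x'\in X(C')$ reducing into this image.

Let $y'$ be the image of $x'$ in $\frako_{C'}^m$. Choose $a'\in\frako_{C'}^e$ with $(\overline y',\overline a')\in V(\kappa_{C'})$. Then $(y',a')$ is good, so $\calE_{x'}$ becomes good over the separable extension $L_{\overline a'}=\kappa_{C'}((u))$. This field is generated by $\alpha=h(\overline y')\,t/u$. The relation $t=\overline g_{a'}(u)$ says exactly that $\alpha$ is a root of the specialization of $P'$, so it is a root of $P_{x'}$.

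By Weierstrass preparation, the product of the $u-u'$ over the conjugates $u'\neq u$ has the same valuation as $d\overline g_{a'}/du$. That valuation is at most $d+e$. Each factor has positive valuation, so $v_t(u-u')\leq d+e$. Since $\alpha-\alpha'=h(\overline y')\,t\,(u'-u)/(uu')$, we get $v_t(\alpha-\alpha')\leq d+e+1$.
\end{proof}

\begin{defn}
Fix a map $X\to\Spa(B,B^\circ)$. An affinoid open $U\subseteq X$ is \emph{inner over $B$} if there are an affinoid open $V$ with $U\subseteq V\subseteq X$ and a surjection $B\langle S_1,\dots,S_l\rangle\to\calO(V)$ such that each $S_i$ is topologically nilpotent on $U$. We say that $X$ is \emph{without boundary over $B$} if it is covered by such $U$. This holds for $X=\Spa(B,B^\circ)$, with $l=0$. It also holds whenever $X$ is proper or partially proper over $\Spa(B,B^\circ)$ \cite{temkin}.
\end{defn}

\begin{cor}\label{C:inner}
If $U$ is inner over $B$, then some pair with $P\in\widetilde B[t][w]$ controls $\calE$ at every geometric point of $U$.
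\end{cor}
\begin{proof}
Apply Proposition~\ref{P:control} to $V$. The ring $\widetilde{\calO(V)}$ is integral over $\widetilde B[S_1,\dots,S_l]$, and the $S_i$ vanish in $\widetilde{\calO(U)}$. So the image of $\widetilde{\calO(V)}$ in $\widetilde{\calO(U)}$ is integral over $\widetilde B$. Now use Remark~\ref{R:control}.
\end{proof}

\subsection{The global monodromy theorem}

It remains to replace $P$ by an \'etale equation. Adding a linear term to a $p$-th power is Abhyankar's device, used for instance in \cite{kedlaya-etale, achinger}. We combine it with Krasner's lemma.

\begin{defn}
Following \cite{families}, a finite \'etale cover $Y$ of $X\times_KA_K(\epsilon,1)$ is \emph{eligible} if each fiber $Y_x$ is eligible. It \emph{regularizes} $\calE$ if, for each geometric point $x$, the pullback of $\calE_x$ to every component of the germ of $Y_x$ is regular.

The \emph{splitting cover} of a monic polynomial of degree $N$ with invertible discriminant is the $S_N$-torsor of orderings of its roots. Its formation commutes with base change. Over a field, it is a disjoint union of copies of the splitting field.
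\end{defn}

\begin{theorem}\label{T:global}
Let $B$ be a tft affinoid algebra over $K$. Let $X$ be a quasicompact rigid space without boundary over $B$; for example, $X$ may be $\Spa(B,B^\circ)$ or proper over it. Let $\calE\in\calC_X$. Then there is a nonconstant monic $\Phi\in B^\circ[t^{-1}][w]$ such that, for $\epsilon$ close to $1$, the splitting cover $Y$ of $\Phi(w)^p-w$ is an eligible cover of $X\times_KA_K(\epsilon,1)$ that regularizes $\calE$.

If all geometric fibers of $\calE$ are quasi-unipotent, then $\Phi$ can be chosen so that they all become unipotent on $Y$.
\end{theorem}
\begin{proof}
By Corollary~\ref{C:inner} and quasicompactness, some pair $(P,\nu)$ with $P\in\widetilde B[t][w]$ controls $\calE$ everywhere. Choose an integer $j$ larger than both $2\nu$ and $\deg_tP$. Then $t^{-j\deg_wP}P(t^jw)$ is a monic element of $\widetilde B[t^{-1}][w]$. Let $\Phi\in B^\circ[t^{-1}][w]$ be a monic lift of it. Put $Q=\Phi^p-w$, of degree $N\geq2$.

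Since $dQ/dw\equiv-1\pmod p$, the discriminant of $Q$ lies in $\pm1+pB^\circ[t^{-1}]$. It is therefore a unit on $X\times_KA_K(\epsilon,1)$ for $\epsilon$ close to $1$, and a unit in each $\calR^{\inte}_{\calH(x)}$. So $Y$ is finite \'etale and eligible. At a geometric point $x$, each component of the germ of $Y_x$ corresponds to the splitting field $L$ of $\overline Q_x$ over $\kappa_C((t))$.

Let $\alpha$ be the root of $P_x$ provided by Definition~\ref{D:control}, and put $\gamma=t^{-j}\alpha$. Then $\overline\Phi_x(\gamma)=0$ and $v_t(\alpha)\geq0$, so
\[
v_t(\overline Q_x(\gamma))=v_t(\gamma)\geq-j.
\]
Hence some root $\beta$ of $\overline Q_x$ satisfies $v_t(\gamma-\beta)\geq-j/N\geq-j/2$. Each conjugate $\gamma'\neq\gamma$ satisfies $v_t(\gamma-\gamma')\leq\nu-j<-j/2$. By Krasner's lemma, $\alpha\in\kappa_C((t))(\beta)\subseteq L$. So $\calE_x$ becomes good over $L$.
\end{proof}

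\begin{remark}\label{R:gap}
The argument for \cite[Theorem~2.5.5]{families} spreads a cover out from one fiber, and then applies openness of the regular locus to the pullback. This requires the cover to be a family of annuli, which can fail near a point of height $2$. For example, the cover $w^p-w=T/t$ over $\DD^1$ has connected germ where $|T|=1$ and split germ where $|T|<1$. Every neighborhood of the point with $|T|=1^-$ meets both loci. Our proof uses only families of annuli until the last step, which is purely algebraic.
\end{remark}

\section{A counterexample over a base not of finite type}\label{sec:counter}

We construct a sequence of solvable connections whose wild monodromy involves a transcendental parameter $c$. The $m$-th connection is independent of $c$ outside a collar of the boundary, and these collars shrink as $m\to\infty$. We then show that eligible covers cannot behave in this way.

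\begin{hypothesis}
In \S\ref{sec:counter}, $K$ is algebraically closed, $\pi\in K$ satisfies $\pi^{p-1}=-p$, and $K'$ is the completion of $K(c)$ for the $1$-Gauss norm. Put $z=t^{-1}$. For a function $f$, let $\calL(f)$ be the rank-$1$ connection with $\nabla e=e\otimes df$, and put $\calL^\pm(f)=\calL(f)\oplus\calL(-f)$. If $f$ is a polynomial in $z$ and $\exp f$ converges on $|z|<1$, then $\calL^\pm(f)$ is solvable by Definition~\ref{D:radius}(c),(d).
\end{hypothesis}

\subsection{A sequence of connections}

\begin{lemma}\label{L:block}
There are $\lambda\in K^\times$ with $|\lambda|<\omega$, radii $1<R_1<R_2$, and a connection $\calB$ on the $z$-line over $K'$, such that
\[
\calB\cong\calL^\pm(\pi cz)\text{ on }|z|\leq R_1,\qquad\calB\cong\calL^\pm(\lambda z^3)\text{ on }R_2\leq|z|<\infty.
\]
\end{lemma}
\begin{proof}
Write a prime for $d/dz$. Let $\calB$ have basis $e,e'$ with $e''=Ve$, where $V=9\lambda^2z^4+\pi^2c^2$. If $g'+g^2=V$, then $v=e'-ge$ satisfies $v'=-gv$. So two solutions $g$ with invertible difference split $\calB$.

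For $g=\pm\pi c+h$, the equation reads
\[
h=\pm(2\pi c)^{-1}(9\lambda^2z^4-h'-h^2).
\]
Fix $R_0>|2\pi|^{-1}$ and $R_1\in(1,R_0)$. For small $\lambda$, the right side is a contraction of the ball $|h|\leq|9\lambda^2/2\pi|R_0^4$ in $K'\langle z/R_0\rangle$. Taking $\lambda$ smaller if necessary, the primitive of $h$ vanishing at $0$ has norm less than $\omega$ on $|z|\leq R_1$, so its exponential is a unit there. The two solutions $g$ differ by $2\pi c$ plus a smaller term. This gives the first isomorphism.

Now fix $\lambda$. For $g=\pm3\lambda z^2-z^{-1}+h$, the equation reads
\[
h=\pm(6\lambda z^2)^{-1}(\pi^2c^2-2z^{-2}-h'+2z^{-1}h-h^2).
\]
For large $R$, the right side is a contraction of the unit ball of $z^{-2}K'\langle R/z\rangle$. For $R_2$ much larger than $R$, the primitive of $h$ vanishing at infinity has norm less than $\omega$ on $|z|\geq R_2$. The term $-z^{-1}$ is the logarithmic derivative of a unit. The two solutions differ by $6\lambda z^2$ plus a smaller term. This gives the second isomorphism.
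\end{proof}

The next lemma uses the $\pi$-exponentials of Dwork, Robba, Matsuda, and Pulita; see \cite{pulita}. Fix $\mu\in K$ with $R_3:=|\mu|>R_2$.

\begin{lemma}\label{L:degree}
There are polynomials $f_m\in zK[z]$ for $m\geq0$, with degrees and coefficients bounded independently of $m$, such that $\exp f_m\in\frako_K[[z]]$ and $\calL(f_m)\cong\calL(\lambda z^{3p^m})$ on $|z|\leq R_3^{1/p^m}$.
\end{lemma}
\begin{proof}
Choose $j\geq1$ with $|\lambda\mu^3|<\omega p^j$, and a primitive $p^{j+1}$-th root of unity $\zeta$. Put
\[
\ell(w)=\sum_{i=0}^j(\zeta^{p^i}-1)\,w^{p^i}/p^i.
\]
The leading coefficient has absolute value $\omega p^j$. The others have absolute value at most $p^{j-1}\leq\omega p^j$. If $E$ is the Artin--Hasse exponential, then $\exp\ell(w)=E(\zeta w)/E(w)\in1+w\frako_K[[w]]$.

Consider a polynomial $\sum_{i\leq k}a_iw^{p^i}$ with $k\geq j$ and all $|a_i|<\omega p^j$. Subtracting $\ell(\alpha w^{p^{k-j}})$, for a suitable $\alpha$ with $|\alpha|<1$, leaves a polynomial of lower degree with the same shape and the same bound. The exponential of the subtracted term is a unit of $\frako_K\langle w\rangle$. Starting from $\lambda\mu^3w^{p^m}$, repeat this until the degree is less than $p^j$.

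Let $f_m$ be the result evaluated at $w=(z/\mu_m)^3$, where $\mu_m^{p^m}=\mu$. Since $|\mu_m|>1$, its coefficients remain bounded by $\omega p^j$. Since $|\lambda|<\omega$, the series $\exp(\lambda z^{3p^m})$ has integral coefficients, and hence so does $\exp f_m$.
\end{proof}

\begin{defn}
For $q=p^m$, define a connection $\calE_m$ on $A_{K'}(0,1)=\{1<|z|<\infty\}$ as follows. On $1<|z|<R_3^{1/q}$, take the pullback of $\calB$ along $z\mapsto z^q$. On $|z|>R_2^{1/q}$, take $\calL^\pm(f_m)$. Glue the two on the overlap by Lemmas~\ref{L:block} and~\ref{L:degree}. The germ of $\calE_m$ at $|t|=1$ is $\calL^\pm(\pi cz^q)$, so $\calE_m$ is solvable.
\end{defn}

\subsection{Rigidity of eligible covers}

A finite \'etale cover, unlike a connection, can always be differentiated with respect to $c$. We measure this derivation by its spectral radius, as in the theory of differential Swan conductors \cite{kedlaya-swan}.

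\begin{lemma}\label{L:transfer}
Let $Y$ be an eligible cover of $A_{K'}(\epsilon,1)$. Suppose that for some $\rho_0=e^{-r_0}\in(\epsilon,1)\cap|K^\times|$, the restriction of $Y$ to $|t|=\rho_0$ descends to $K$. Then $Y$ does not regularize $\calL(\pi cz^q)$ for any power $q$ of $p$.
\end{lemma}
\begin{proof}
Let $\calM_\rho$ be the finite \'etale $K'_\rho$-algebra defined by $Y$. The derivation $\partial=\partial/\partial c$ extends uniquely to $\calO_Y$ and to $\calM_\rho$, and it commutes with $d/dt$. Each $\partial^s/s!$ has norm $1$ on $K'_\rho$. Put
\[
H(r)=\log(|\partial|_{\spe,\calM_\rho}/\omega)\geq0.
\]
The proof of Lemma~\ref{L:approx}, with $\partial^s/s!$ in place of $T_s$, expresses $H$ as a limit of convex functions of $r$. So $H$ is convex. Also $H(r_0)=0$, because $\calM_{\rho_0}$ has a basis killed by $\partial$.

We next check that $H(r)\to0$ as $r\to0^+$. By Krasner's lemma and the henselian property, the germ of $Y$ is a disjoint union of covers $P(w)=0$. Here $P\in\frako_{K'}[t][w]$ is monic, and its discriminant $\Delta$ has nonzero reduction. In each field factor of $K'_\rho[w]/(P)$ we have $|w|\leq1$ and $|P'(w)|\geq|\Delta|_\rho$. The Taylor map $\tau=\sum_s\delta^s\partial^s/s!$, with $\delta$ a formal variable, is a ring homomorphism. So $\tau(w)$ is the unique root of $\tau(P)$ with constant term $w$. The coefficients of $\tau(P)-P$ are integral and divisible by $\delta$. By Newton's method, $\tau(w)$ and all its powers therefore converge for $|\delta|<|\Delta|_\rho^2$. Thus $H(r)$ is at most the largest of the numbers $-2\log|\Delta|_\rho$, and these tend to $0$.

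By convexity, $H=0$ on $(0,r_0]$. So for $\rho\in[\rho_0,1)$ and $\delta\in K$ with $|\delta|<1$, the Taylor series converges to an automorphism $\sigma_\delta$ of $\calM_\rho$. It fixes $t$, commutes with $d/dt$, and sends $c$ to $c+\delta$.

Suppose that $Y$ regularizes $\calL(\pi cz^q)$. The $p$-th tensor power of this connection is trivial near $|t|=1$. Pass to a finite extension of $K'$ over which the germ of $Y$ is a union of annuli. On each of them the pullback has exponent in $\ZZ_p\cap p^{-1}\ZZ=\ZZ$, so it is trivial by Theorem~\ref{T:CM}. Taking coordinates in a basis of that finite extension, we obtain for $\rho$ close to $1$ a nonzero $y\in\calM_\rho$ with $dy=y\,d(\pi cz^q)$.

Then $\sigma_\delta(y)$ spans a submodule of $\calM_\rho$ isomorphic to $\calL(\pi(c+\delta)z^q)$. By Definition~\ref{D:radius}(d), the submodules for $\delta$ and $\delta'$ are nonisomorphic when $|\delta-\delta'|>\rho^q$. Let $|\delta|$ run through infinitely many values in $(\rho^q,1)$. We get infinitely many nonisomorphic rank-$1$ submodules of a differential module of finite rank, which is impossible.
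\end{proof}

\subsection{Assembling the family}

\begin{theorem}\label{T:counter}
There are a sousperfectoid (hence strongly sheafy) affinoid space $X$ over $K$, an object $\calE\in\calC_X$ of rank $2$, and a point of $X$, such that $\calE$ is not regularized by an eligible cover over any open neighborhood of that point.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the ring of bounded sequences $(a_m)_{m\geq0}$ in $K'$ whose distance to $K$ tends to $0$, with the supremum norm. It is the completed union of the subrings $\Lambda_l=(K')^l\times\ell^\infty(K)$ defined by $a_m\in K$ for $m\geq l$. Replacing $K'$ by the completion $K''$ of $K(c^{1/p^\infty})$ gives a completed union of perfectoid rings, which is perfectoid. A contractive $K'$-linear projection $K''\to K'$, applied termwise, splits the inclusion of $\Lambda$ in this ring. So $\Lambda$ is sousperfectoid \cite[\S6.3]{berkeley}.

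Put $X=\Spa(\Lambda,\Lambda^\circ)$. Each set $\Omega$ of indices defines an open and closed subspace $X_\Omega$. A single index $m$ defines a point $x_m$ with residue field $K'$.

The polynomials $f_m$ form a polynomial $f\in\Lambda[z]$. The space $X\times_KA_K(0,1)$ is covered by the disjoint open sets $x_m\times_KA_K(0,1)$, together with the open set
\[
W=\bigcup_{l\geq0}X_{\{m\geq l\}}\times_K\{|z|>R_2^{1/p^l}\}.
\]
The fiber of $W$ over $x_m$ is $\{|z|>R_2^{1/p^m}\}$. So $\calL^\pm(f)$ on $W$ glues with the $\calE_m$ to a relative connection $\calE$. Its fiber at $x_m$ is $\calE_m$. Its fiber at any other $x$ is $\calL^\pm(f(x))$, which is solvable because $\exp f\in\Lambda^\circ[[z]]$. Thus $\calE\in\calC_X$.

Suppose that every point has a neighborhood with an eligible regularizing cover. By quasicompactness, some rational subspace $U=\{|h_1|,\dots,|h_k|\leq|h_0|\}$ has such a cover and contains $x_m$ for an infinite set $\Omega$ of indices. The $h_i$ generate the unit ideal, so $|h_0(x_m)|$ is bounded below on $\Omega$. Hence $h_0$ is invertible on $X_\Omega$, and the $h_i/h_0$ are power-bounded there. It follows that $X_\Omega\subseteq U$.

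We thus have an eligible regularizing cover $Y$ of $X_\Omega\times_KA_K(\epsilon,1)$. Restrict it to a circle $|t|=\rho_0$ with $\rho_0\in(\epsilon,1)\cap|K^\times|$. A finite \'etale algebra over a completed increasing union of Banach rings descends to one of them \cite[Proposition~2.6.8]{kedlaya-liu}. So the restricted cover is defined over the $\Omega$-factor of some $\Lambda_l$. For $m\in\Omega$ with $m\geq l$, the restriction of $Y_{x_m}$ to the circle then descends to $K$. But $Y_{x_m}$ regularizes $\calL(\pi cz^{p^m})$, contradicting Lemma~\ref{L:transfer}.
\end{proof}

\begin{remark}
A quasiconstant model in the sense of \cite[Definition~2.5.3]{families} has the same wild monodromy as $\calE$ on each fiber, and is trivialized fiberwise by one eligible cover. That cover regularizes $\calE$. So Theorem~\ref{T:counter} disproves \cite[Theorem~2.5.5]{families} for general adic spaces, for every $p$.
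\end{remark}

\section{Complements}

In this section $K$ is algebraically closed.

\subsection{Bases without boundary}

\begin{theorem}\label{T:constant}
Let $X$ be a connected rigid space without boundary over $K$, such as an open polyannulus, and let $\calE\in\calC_X$. Then $b(\calE_x)$ is independent of $x$. Consequently, any finite separable extension of $\kappa_K((t))$ that regularizes one classical fiber regularizes every fiber.
\end{theorem}
\begin{proof}
The second assertion follows from the first, applied to the pullback. For the first, it suffices to work on a connected affinoid $U$ that is inner over $K$. By Corollary~\ref{C:inner} and the proof of Theorem~\ref{T:global}, one finite separable extension of $\kappa_K((t))$ regularizes all fibers over $U$. Represent it by $g$ as in Definition~\ref{D:eligible}. By Corollary~\ref{C:max}(b), $F(g^*\calE_x,r)=0$ for all small $r$, uniformly in $x\in U$.

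Fix a small $r$. The preimage under $g$ of a generic disc of radius $\rho$ is a disjoint union of generic discs, on which $g^*\calE_x$ is trivial. So on the generic disc, $g_*g^*\calE_x$ is isomorphic to $(g_*\calO)^{\oplus n}$. Since $\calE_x$ is a subobject of $g_*g^*\calE_x$, the number $\IR(\calE_x,\rho)$ is one of the finitely many intrinsic subsidiary radii of $g_*\calO$ at $\rho$. It is also continuous in $x\in\overline U$ \cite[Corollary~2.1.5]{families}, so it is constant. By \eqref{eq:slope}, $b(\calE_x)$ is constant on $U$.
\end{proof}

\subsection{Covers and representations}

By Theorem~\ref{T:global}, the wild monodromy of every fiber factors through a subgroup of one finite group. In general, these representations are not the restrictions of a single representation of such a group.

\begin{example}\label{E:airy}
Take $p\geq7$, and let $\pi$, $z$, and $\calL^\pm$ be as in \S\ref{sec:counter}. Let $\calE$ be the family
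\[
y''=\pi^2(1+Tz)y
\]
over $\DD^1$. For $|T|=1$, the substitution $w=T^{-2/3}(1+Tz)$ gives the Airy equation $y''=\pi^2wy$. Its solutions ${}_0F_1(\frac23;\pi^2w^3/9)$ and $w\,{}_0F_1(\frac43;\pi^2w^3/9)$ converge on $|w|<1$. So $F(x,0)=0$ at the Gauss point of $\DD^1$, and then at all $x$ by Corollary~\ref{C:max}(b). Thus $\calE\in\calC_{\DD^1}$.

We have $\calE_0\cong\calL^\pm(\pi z)$. Its wild monodromy is the restriction of $\chi\oplus\chi^{-1}$, for a nontrivial Artin--Schreier character $\chi$ of $\kappa_K((t))$. For $T=1$, the Newton polygon gives $F(\calE_1,r)=3r/2$ for large $r$ \cite[Theorem~6.5.3]{book}. By convexity this holds for all $r\geq0$, so $b(\calE_1)=3/2$.

Suppose that a finite group $G\subset\GL_2(K)$ and an eligible $G$-torsor over $\DD^1\times_KA_K(\epsilon,1)$ gave the wild monodromy of both $\calE_0$ and $\calE_1$. Let $I_0,I_1\subseteq G$ be the two inertia groups. The break $3/2$ is not an integer, so $I_1$ acts irreducibly by the Hasse--Arf theorem. The projective image of $G$ is then noncyclic of order divisible by $p\geq7$, hence dihedral. So $G$ permutes the two eigenlines of the wild subgroup of $I_0$, and $I_1$ permutes them nontrivially.

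This action on two lines defines a double cover. Over $K_\rho$ it becomes a double cover of a closed disc, which is constant because $p\neq2$. So it is nonsplit at $T=0$ as well as at $T=1$. Some element of $I_0$ therefore conjugates $\chi$ into $\chi^{-1}$ on wild inertia. This is impossible, because $\chi$ is a character of the whole Galois group.
\end{example}

\end{document}
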